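# Distance covariance from the one-dimensional limit theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the main theorem of Székely, Rizzo and Bakirov on distance covariance, under their first-moment hypothesis and for every exponent $0<\alpha<2$. One Gaussian identity reduces the consistency of the statistic to the scalar strong law, and its null distribution to the scalar central limit theorem. The proof uses no theory of $U$- or $V$-statistics, no multivariate or Hilbert-space limit theorem, and no tail estimate uniform in the sample size.

## 1. The theorem

Fix $0<\alpha<2$. The standard case is $\alpha=1$. Let $X\in\mathbb R^p$ and $Y\in\mathbb R^q$ satisfy
$$E|X|^\alpha+E|Y|^\alpha<\infty,$$
and let $(X_k,Y_k)$, $k\ge1$, be independent copies of $(X,Y)$. On $\mathbb R^d$ put
$$w_d(dt)=\frac{dt}{C(d,\alpha)|t|^{d+\alpha}},\qquad C(d,\alpha)=\frac{2\pi^{d/2}\,\Gamma(1-\alpha/2)}{\alpha2^\alpha\,\Gamma((d+\alpha)/2)},$$
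and let $\omega=w_p\otimes w_q$. Write $f$ for characteristic functions, $f^n$ for their empirical versions, and $*$ for complex conjugation. Set
$$\xi(t,s)=f_{X,Y}(t,s)-f_X(t)f_Y(s),\qquad \xi_n(t,s)=f^n_{X,Y}(t,s)-f^n_X(t)f^n_Y(s).$$
The *distance covariance* is $\mathcal V=\mathcal V(X,Y)=\|\xi\|$, where the norm is that of $L^2(\omega)$.

For $k,l\le n$ let $a_{kl}=|X_k-X_l|^\alpha$ and $A_{kl}=a_{kl}-\bar a_{k\cdot}-\bar a_{\cdot l}+\bar a_{\cdot\cdot}$, where bars denote averages. Define $b_{kl}$ and $B_{kl}$ from the $Y_k$ in the same way. The sample statistics are
$$\mathcal V_n^2=\frac1{n^2}\sum_{k,l}A_{kl}B_{kl},\qquad S_2=\bar a_{\cdot\cdot}\bar b_{\cdot\cdot}.$$
The *distance correlation* is $\mathcal R=\mathcal V(X,Y)/\sqrt{\mathcal V(X,X)\mathcal V(Y,Y)}$, with $\mathcal R=0$ if the denominator vanishes. Its sample version $\mathcal R_n$ is defined likewise. Finally, let
$$m_X=E|X_1-X_2|^\alpha,\qquad m_Y=E|Y_1-Y_2|^\alpha.$$

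**Theorem** (Székely, Rizzo and Bakirov [1]).

**(a)** $\mathcal V_n^2=\|\xi_n\|^2$. Also $\mathcal V^2\le m_Xm_Y<\infty$, and $\mathcal V=0$ if and only if $X$ and $Y$ are independent.

**(b)** $\mathcal V_n\to\mathcal V$ and $S_2\to m_Xm_Y$ almost surely.

**(c)** If $X$ and $Y$ are independent, then
$$n\mathcal V_n^2\ \Rightarrow\ \sum_j\lambda_jZ_j^2\ \overset{d}{=}\ \|\zeta\|^2 .$$
Here the $Z_j$ are independent standard normals, $\lambda_j\ge0$, and $\sum_j\lambda_j=m_Xm_Y$. The process $\zeta$ is a measurable centered complex Gaussian process with $\zeta(-t,-s)=\zeta(t,s)^*$ and covariance
$$K\big((t,s),(t',s')\big)=\big(f_X(t-t')-f_X(t)f_X(t')^*\big)\big(f_Y(s-s')-f_Y(s)f_Y(s')^*\big).$$

**(d)** If $X$ and $Y$ are independent and nonconstant, then $n\mathcal V_n^2/S_2$ converges in law to a nonnegative Gaussian quadratic form of mean $1$. If they are dependent, it tends to $\infty$ almost surely.

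**(e)** $\mathcal R_n$ and $\mathcal R$ lie in $[0,1]$, and $\mathcal R_n\to\mathcal R$ almost surely. Moreover, $\mathcal R=0$ if and only if $X$ and $Y$ are independent. If $\mathcal R_n=1$, then $Y_k=y_0+\beta OX_k$ for all $k\le n$, with $\beta>0$ and $O$ orthogonal (after padding with zero coordinates so that $p=q$).

No single result in [1] is labelled as the main one. The statement above is the whole chain that justifies the test: Theorems 1, 2, 3 and 5 and Corollaries 1 and 2, with the extension to general $\alpha$ in Section 3.1. It spells out two conventions implicit in [1]. The symmetry of $\zeta$ is needed to specify its law, and nonconstancy is needed to divide by $S_2$. We do not treat the supplementary Theorems 4, 6 and 7, on distance variance, a conservative critical value, and the bivariate normal law.

## 2. Earlier proofs and what is new

The difficulty lies in (b) and (c). I know of three approaches.

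**Cutting off the weight.** The original proof [1] restricts $\omega$ to a product of annuli and estimates four tail integrals. It uses the strong law for $V$-statistics for (b). For (c) it also partitions the annuli and applies the multivariate central limit theorem. Böttcher, Keller-Ressel and Schilling [2] extend the cutoff method to Lévy measures.

**$U$- and $V$-statistics.** Lyons [3] explained the algebra of distance covariance through Hilbert-space embeddings, and treated the asymptotics with a kernel of degree six. First moments are delicate in this approach. The proof of the strong law was withdrawn in the errata, and Janson [4] supplied a correct one. Edelmann [5] gives a recent general form of the null limit. The elementary account of Edelmann, Terzer and Richards [6] concerns the unbiased statistic and quotes the limit theorem for degenerate $U$-statistics.

**Limit theorems in Hilbert space.** One writes $\xi_n$ as an average in $L^2(\omega)$ minus a small product, as in [1], and applies the Hilbert-space strong law and central limit theorem. Betken and Dehling [7] take this approach for time series. It is the simplest previous route I know, but its work lies inside the two infinite-dimensional theorems. Their usual proofs treat finitely many coordinates, control the remaining coordinates as $n\to\infty$, and then interchange two limits. Fernández and Rivera [8] carry out these steps for general kernel statistics.

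**What is new.** We keep the reduction of the third approach and replace both infinite-dimensional theorems by the identity
$$e^{-\|g\|^2/2}=E\,e^{iG(g)},$$
where $G$ is a Gaussian random linear functional independent of the data. Given the data, $G$ of an average is exactly normal. Given $G$, it is an average of i.i.d. real variables. Both limits then follow by bounded convergence.

This removes the multivariate central limit theorem, both tail conditions, and the approximation theorem that joins finite-dimensional limits. The form $\sum\lambda_jZ_j^2$ appears directly, as the variance in the scalar central limit theorem.

The identity is classical. It is behind Schoenberg's observation that $e^{-\|g\|^2}$ is positive definite [9], and is known as the Hubbard–Stratonovich transformation. Averaging a characteristic function against a Gaussian is also familiar from proofs of the Minlos–Sazonov theorem. Székely and Rizzo [10] used Gaussian fields to represent $\mathcal V$ itself. To my knowledge, using the identity to prove (b) and (c) is new, and this is the only novelty claimed. The Gram-matrix calculation in Step 2 follows Lyons [3], and the integral in Step 1 and the deductions in Step 5 are standard.

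Beyond basic measure theory and Gaussian facts, we use only the following textbook results:

- the strong law and the central limit theorem for i.i.d. real variables;
- the continuity theorem: for nonnegative random variables, $Ee^{-\theta T_n}\to Ee^{-\theta T}$ for all $\theta>0$ implies $T_n\Rightarrow T$;
- the spectral theorem: a positive operator of finite trace has an orthonormal eigenbasis.

## 3. One identity, two limits

Let $h_1,h_2,\dots$ be i.i.d. elements of a separable real Hilbert space $H$. Assume that $E\|h_1\|<\infty$ and that $E\langle h_1,g\rangle=0$ for all $g\in H$. Write $\bar h=n^{-1}\sum_{k\le n}h_k$.

Fix an orthonormal basis $(e_j)$. If $E\|h_1\|^2<\infty$, the covariance operator of $h_1$ has finite trace, and we take $(e_j)$ to be its eigenbasis. Then
$$E\langle h_1,e_i\rangle\langle h_1,e_j\rangle=\lambda_j\delta_{ij},\qquad \sum_j\lambda_j=E\|h_1\|^2. \tag{1}$$

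**Lemma.**

(i) $\|\bar h\|\to0$ almost surely.

(ii) If $E\|h_1\|^2<\infty$, then $n\|\bar h\|^2\Rightarrow Q:=\sum_j\lambda_jZ_j^2$.

*Proof.* Take $Z=(Z_j)$ independent of the data $(h_k)$. In this proof $E$ integrates over the data only, and $E_Z$ over $Z$ only. Put
$$G(g)=\sum_jZ_j\langle g,e_j\rangle,$$
with value $0$ where the series diverges. This is jointly measurable in $(Z,g)$. For each fixed $g$, the series converges almost surely and in $L^2$ to an $N(0,\|g\|^2)$ variable. Hence, for every value of the data and every real $\tau$,
$$\exp\Big(-\frac{\tau^2}{2}\|\bar h\|^2\Big)=E_Z\exp\Big(\frac{i\tau}{n}\sum_{k\le n}G(h_k)\Big). \tag{2}$$

Now fix $Z$ instead. The $G(h_k)$ are then i.i.d. real variables, and for almost every $Z$,
$$E\,G(h_1)=0,\qquad\text{and in case (ii)}\quad E\,G(h_1)^2=Q. \tag{3}$$
Indeed, the $J$th partial sum $G_J(h_1)$ has mean $0$, and in case (ii) it has second moment $\sum_{j\le J}\lambda_jZ_j^2$ by (1). These moments converge to those of $G(h_1)$ in $L^1(P_Z)$, because dominated convergence gives
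$$E_ZE\,|G(h_1)-G_J(h_1)|^r\le E\Big(\sum_{j>J}\langle h_1,e_j\rangle^2\Big)^{r/2}\longrightarrow0$$
for $r=1$ and, in case (ii), for $r=2$.

(i) By (3), the scalar strong law and Fubini's theorem, for almost all data we have $n^{-1}\sum_{k\le n}G(h_k)\to0$ for almost all $Z$. Bounded convergence in (2), with $\tau=1$, gives $\exp(-\|\bar h\|^2/2)\to1$.

(ii) Let $\theta>0$. Put $\tau=\sqrt{2\theta n}$ in (2) and integrate over the data. By (3), the scalar central limit theorem and bounded convergence,
$$E\,e^{-\theta n\|\bar h\|^2}=E_Z\,E\exp\Big(i\sqrt{2\theta}\,\frac1{\sqrt n}\sum_{k\le n}G(h_k)\Big)\longrightarrow E_Z\,e^{-\theta Q}.$$
The continuity theorem finishes the proof. ∎

## 4. Proof of the theorem

### Step 1. The weight

We need
$$\int(1-\cos t\cdot x)\,w_d(dt)=|x|^\alpha. \tag{4}$$
Assume $x\neq0$, put $\gamma=(d+\alpha)/2$, and insert $|t|^{-2\gamma}=\Gamma(\gamma)^{-1}\int_0^\infty r^{\gamma-1}e^{-r|t|^2}dr$. Tonelli's theorem, the Gaussian Fourier integral and the substitution $y=|x|^2/(4r)$ give
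$$\begin{aligned}\int\frac{1-\cos t\cdot x}{|t|^{d+\alpha}}\,dt&=\frac{\pi^{d/2}}{\Gamma(\gamma)}\int_0^\infty r^{\alpha/2-1}\big(1-e^{-|x|^2/(4r)}\big)\,dr\\&=\frac{\pi^{d/2}|x|^\alpha}{2^\alpha\Gamma(\gamma)}\int_0^\infty\frac{1-e^{-y}}{y^{1+\alpha/2}}\,dy.\end{aligned}$$
Integration by parts shows that the last integral is $(2/\alpha)\Gamma(1-\alpha/2)$. This proves (4).

### Step 2. Proof of (a)

For each of the measures $w_p$, $w_q$ and $\omega$, we work in the space of square-integrable complex functions satisfying $g(-z)=g(z)^*$. The measures are symmetric, so $\langle g,h\rangle=\int gh^*$ is real. These are therefore separable real Hilbert spaces. With $(u\otimes v)(t,s)=u(t)v(s)$, we have
$$\langle u\otimes v,u'\otimes v'\rangle=\langle u,u'\rangle\langle v,v'\rangle.$$

Define
$$u_k(t)=e^{it\cdot X_k}-f_X(t),\qquad v_k(s)=e^{is\cdot Y_k}-f_Y(s),\qquad \eta_k=u_k\otimes v_k.$$
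Since $E|u_k(t)|^2=E[1-\cos t\cdot(X_1-X_2)]$ and $|u_k(t)-u_l(t)|^2=2-2\cos t\cdot(X_k-X_l)$, formula (4) gives
$$E\|u_k\|^2=m_X,\qquad \|u_k-u_l\|^2=2a_{kl}. \tag{5}$$
Thus
$$a_{kl}=\tfrac12\|u_k-\bar u\|^2+\tfrac12\|u_l-\bar u\|^2-\langle u_k-\bar u,u_l-\bar u\rangle.$$
Double centering removes the first two terms. It leaves the third unchanged, since its row and column sums vanish. Therefore
$$A_{kl}=-\langle u_k-\bar u,u_l-\bar u\rangle,\qquad \bar a_{\cdot\cdot}=\frac1n\sum_k\|u_k\|^2-\|\bar u\|^2. \tag{6}$$
The same formulas hold for the $v_k$.

The function $\xi_n$ is a sample covariance:
$$\xi_n=\frac1n\sum_k(u_k-\bar u)\otimes(v_k-\bar v)=\bar\eta-\bar u\otimes\bar v. \tag{7}$$
Taking the squared norm of the middle expression and using (6) gives $\|\xi_n\|^2=\mathcal V_n^2$.

Pointwise, $\xi=E\eta_1$, so $|\xi(t,s)|^2\le E|u_1(t)|^2\,E|v_1(s)|^2$. Integrating gives $\mathcal V^2\le m_Xm_Y$. Since $\xi$ is continuous and $\omega$ has positive density, $\mathcal V=0$ exactly when $f_{X,Y}=f_Xf_Y$ everywhere. This is equivalent to independence.

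### Step 3. Proof of (b)

By (5) and Cauchy–Schwarz,
$$E\|\eta_1\|=E\big[\|u_1\|\|v_1\|\big]\le\sqrt{m_Xm_Y}<\infty.$$
The i.i.d. sequences $u_k$, $v_k$ and $\eta_k-\xi$ thus have integrable norms. They have mean zero pointwise, so by Fubini's theorem they satisfy the hypotheses of Section 3. Part (i) of the Lemma and (7) give
$$|\mathcal V_n-\mathcal V|\le\|\bar\eta-\xi\|+\|\bar u\|\|\bar v\|\longrightarrow0\quad\text{a.s.}$$
By (5), (6) and the scalar strong law, $\bar a_{\cdot\cdot}\to m_X$ almost surely. Likewise $\bar b_{\cdot\cdot}\to m_Y$.

### Step 4. Proof of (c)

Under independence, $\xi=0$ and $E\|\eta_1\|^2=m_Xm_Y$. Part (ii) of the Lemma gives
$$n\|\bar\eta\|^2\Rightarrow\sum_j\lambda_jZ_j^2,\qquad\sum_j\lambda_j=m_Xm_Y.$$
The other term in (7) is negligible, because
$$E\|\sqrt n\,\bar u\otimes\bar v\|^2=n\cdot\frac{m_X}{n}\cdot\frac{m_Y}{n}\longrightarrow0.$$
So $\sqrt n\,\mathcal V_n-\sqrt n\,\|\bar\eta\|\to0$ in probability, and $n\mathcal V_n^2$ has the same limit law as $n\|\bar\eta\|^2$.

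It remains to express this law through $\zeta$. By independence, the process $\eta_1$ also has covariance $K$. Hence $E\|\zeta\|^2=E\|\eta_1\|^2<\infty$. The coordinates $\langle\zeta,e_j\rangle$ are real, centered and jointly Gaussian, and Fubini's theorem gives
$$\begin{aligned}E\langle\zeta,e_i\rangle\langle\zeta,e_j\rangle&=\iint K(z,z')\,e_i(z)^*e_j(z')\,\omega(dz)\,\omega(dz')\\&=E\langle\eta_1,e_i\rangle\langle\eta_1,e_j\rangle=\lambda_j\delta_{ij}.\end{aligned}$$
The coordinates are therefore independent $N(0,\lambda_j)$ variables. Parseval's identity gives $\|\zeta\|^2\overset d=\sum_j\lambda_jZ_j^2$.

(Such a process exists. Construct $G$ as in Section 3 on the real space $L^2(P_{X,Y})$, and set $\zeta(z)=G(\operatorname{Re}\eta_1(z))+iG(\operatorname{Im}\eta_1(z))$, regarding $\eta_1(z)$ as a function of $(X_1,Y_1)$.)

### Step 5. Proof of (d) and (e)

If $X$ and $Y$ are nonconstant, then $S_2\to m_Xm_Y>0$ almost surely. Under independence, (c) and Slutsky's lemma give
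$$n\mathcal V_n^2/S_2\Rightarrow\sum_j\frac{\lambda_j}{m_Xm_Y}Z_j^2,$$
and the limit has mean $1$. Under dependence, both variables are nonconstant and $\mathcal V_n\to\mathcal V>0$, so the ratio tends to $\infty$ almost surely. This proves (d).

Part (a) and Cauchy–Schwarz for the matrices $A$ and $B$ give $0\le\mathcal R_n\le1$. If $\mathcal V(X,X)\mathcal V(Y,Y)>0$, apply (b) to $(X,Y)$, $(X,X)$ and $(Y,Y)$. This gives $\mathcal R_n\to\mathcal R$ almost surely, so $\mathcal R\in[0,1]$. By (a), $\mathcal R=0$ is then equivalent to independence. If instead $\mathcal V(X,X)\mathcal V(Y,Y)=0$, then by (a) one variable is independent of itself, hence constant. In that case $X$ and $Y$ are independent and $\mathcal R_n=\mathcal R=0$ almost surely.

Finally, suppose that $\mathcal R_n=1$. Equality in Cauchy–Schwarz gives $B=\beta^\alpha A$ for some $\beta>0$. Since $2a_{kl}=2A_{kl}-A_{kk}-A_{ll}$, and likewise for $b_{kl}$, it follows that $|Y_k-Y_l|=\beta|X_k-X_l|$. The families $(Y_k-Y_1)$ and $(\beta(X_k-X_1))$ then have the same Gram matrix, so an orthogonal map carries the second to the first. This proves (e). ∎

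## References

[1] G. J. Székely, M. L. Rizzo and N. K. Bakirov, Measuring and testing dependence by correlation of distances, *Ann. Statist.* 35 (2007), 2769–2794. arXiv:0803.4101.

[2] B. Böttcher, M. Keller-Ressel and R. L. Schilling, Detecting independence of random vectors: generalized distance covariance and Gaussian covariance, *Mod. Stoch. Theory Appl.* 5 (2018), 353–383.

[3] R. Lyons, Distance covariance in metric spaces, *Ann. Probab.* 41 (2013), 3284–3305. Errata: 46 (2018), 2400–2405, and 49 (2021), 2668–2670.

[4] S. Janson, On distance covariance in metric and Hilbert spaces, arXiv:1910.13358.

[5] D. Edelmann, Approximating the null distribution of generalized distance covariance, arXiv:2608.23793.

[6] D. Edelmann, T. Terzer and D. Richards, A basic treatment of the distance covariance, arXiv:2206.10135.

[7] A. Betken and H. Dehling, Test for independence of long-range dependent time series using distance covariance, arXiv:2107.03041.

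[8] T. Fernández and N. Rivera, A general framework for the analysis of kernel-based tests, arXiv:2209.00124.

[9] I. J. Schoenberg, Metric spaces and positive definite functions, *Trans. Amer. Math. Soc.* 44 (1938), 522–536.

[10] G. J. Székely and M. L. Rizzo, Brownian distance covariance, *Ann. Appl. Stat.* 3 (2009), 1236–1265.
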